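# Complete Axioms for Guarded Iteration in Call-by-Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** The laws of Elgot iteration are complete for finite-state flowcharts. Call-by-value programs also compute with data and pass functions around, and they are not finite-state. We show that the same laws are nevertheless complete for guarded fine-grain call-by-value with sums, products, higher-order functions, uninterpreted operations on data, uninterpreted effects, branching according to an arbitrary algebraic theory, and loops over variables of ground type. An equation between such programs is derivable if and only if it holds in a single coinductive resumption monad on sets. This is decidable whenever the word problem of the branching theory is. In particular, we obtain a complete axiomatization and a decision procedure for bisimilarity of nondeterministic and of probabilistic programs over uninterpreted data. For deterministic programs the results extend to unguarded loops. On the other hand, adding pure tests, loops over closures or unguarded nondeterministic loops rules out every effective axiomatization.

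## 1. Introduction

In a call-by-value language with computational effects, a loop is modelled by an operator
$$
\frac{f\colon X\to T(Y+X)}{f^\dagger\colon X\to TY}
$$
on the Kleisli category of a monad. Often this operator is defined only on *guarded* morphisms, for example those that perform an action before looping. It is required to obey a short list of laws: fixpoint, naturality, codiagonal, uniformity and strength. These laws define (guarded) Elgot monads [1, 16], and they underlie metalanguages for iteration [9], equational reasoning about interaction trees [26] and the equational theory of static single assignment form [7].

Goncharov [8] recently determined the structure that represents guarded effects in a higher-order universe. He combined fine-grain call-by-value (FGCBV) [17] with guardedness, showed that guarded function spaces lead to guarded parameterized monads, and proposed a typing rule for guarded loops. The equational theory of these loops was left aside. The usual justification of the Elgot laws is that they prove all equations between finite-state flowcharts [3, 4], but this justification does not cover FGCBV, for three reasons.

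- Programs have variables. A loop that updates $x$ to $f(x)$ has infinitely many states, and the equivalence of two loops depends on an invariant relating their variables.
- Programs branch. Under nondeterministic or probabilistic choice, the invariant need not be a conjunction of equations.
- Programs are higher-order. Loops occur inside functions, which are passed to unknown functions inside other loops.

So we ask:

> *Do the Elgot laws prove all valid equations between call-by-value programs, and can one decide which equations these are?*

We answer both parts positively (Theorem 7.2) under two restrictions: pure operations return data rather than truth values, and loop variables contain no functions. Apart from this, all types are allowed, including for effects, free variables and the results of loops. Branching may be governed by any finitary monad on sets. For deterministic programs, the loops may also be unguarded (Theorem 8.1). Neither restriction can be dropped in general, and in the presence of nondeterminism neither can guardedness (Theorem 8.2).

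The proof reduces programs to finite charts with term-valued registers and shows that equivalence of their states is a finite union of solution sets of unification problems. Most general unifiers are pure maps, so these invariants are available to the uniformity law. The main obstacle is that, for an arbitrary branching theory, equivalent states need not be related by a bisimulation. In the finite-state case one passes to the quotient instead, but here the quotient is in general not a chart. We replace it with a finite chart of representatives (Lemma 6.3).

**Related work.** Completeness without data goes back to Elgot, Bloom and Tindell [4] and to Bloom and Ésik [3]. For finite-state processes it is due to Milner [19] in the nondeterministic case, to Stark and Smolka [24] in the probabilistic case, and to Schmid, Różowski, Silva and Rot [23] for general algebraic theories. A recent complete calculus for non-local control flow admits variables that range over a finite set [28]. Ghalayini and Krishnaswami [7] show that their calculus presents the initial distributive Elgot category. We compare such an initial model with a concrete one, as Friedman [6] did for the simply typed λ-calculus.

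The closest precursors with data concern first-order languages. For deterministic flowcharts, Itkin [14] proved that logic-termal equivalence is decidable, and Sabelfeld [22] gave a complete system of transformations for it. Jonsson and Parrow [15] decide bisimilarity of programs that store data but apply no operations to it. Hennessy and Lin [13] and Rathke [21] prove completeness of unique fixpoint induction for classes of value-passing processes, relative to reasoning about data in a separate logic. We need neither such a logic nor uniqueness of fixpoints. To our knowledge, no earlier completeness or decidability theorem combines loops, operations on data, general branching and higher-order functions. With general recursion in place of iteration, equivalence is undecidable [27].

We use two established techniques. The normalization argument is Tait's method in the form of normalization by evaluation [2, 5]. The chain condition in Lemma 6.1 is known from unification theory, and Müller-Olm, Rüthing and Seidl [20] used it to check disjunctions of Herbrand equalities.

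**Plan of the paper.** After the preliminaries, Section 3 presents the language and its models, and Section 4 constructs the universal model. Section 5 reduces programs to charts. Section 6 analyses equivalence of charts by unification, and Section 7 proves completeness and decidability. Section 8 treats unguarded iteration and the limits of axiomatizability.

## 2. Preliminaries

We assume familiarity with monads, final coalgebras and first-order unification. We write $\eta$ for the unit of a monad and $(-)^\star$ for Kleisli lifting. Recall that monads on $\mathbf{Set}$ preserve injections.

A *distributive Freyd category* consists of a distributive category $\mathbf V$, a co-Cartesian category $\mathbf C$, an identity-on-objects functor $J\colon\mathbf V\to\mathbf C$ that strictly preserves coproducts, and an action $\oslash\colon \mathbf V\times\mathbf C\to\mathbf C$ that extends the Cartesian structure of $\mathbf V$ along $J$. Morphisms of $\mathbf V$ are called *pure*. We suppress $J$ and the canonical isomorphisms of sums and products, including distributivity. For pure $\gamma\colon X\to\Gamma$ and any $m\colon X\to Y$ we put
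$$\langle\gamma,m\rangle=(\gamma\oslash m)\circ\langle\mathrm{id},\mathrm{id}\rangle\colon X\to\Gamma\times Y .$$

**Definition 2.1 (Guarded Freyd Category [8]).** A distributive Freyd category is *guarded* if some morphisms $X\to Y+Z$ of $\mathbf C$ are designated as guarded in $Z$, written $X\to Y\gg Z$, subject to the following rules.

- **(trv)** $\mathrm{inl}\circ f\colon X\to Y\gg Z$ for every $f\colon X\to Y$.
- **(par)** If $f\colon X\to V\gg W$ and $g\colon Y\to V\gg W$, then $[f,g]\colon X+Y\to V\gg W$.
- **(cmp)** If $f\colon X\to Y\gg Z$, $g\colon Y\to V\gg W$ and $h\colon Z\to V+W$, then $[g,h]\circ f\colon X\to V\gg W$.
- **(act)** If $f\colon X\to Y\gg Z$, then $W\oslash f\colon W\times X\to W\times Y\gg W\times Z$.

It has *guarded function spaces* if there are objects $A\to_C B$ and morphisms $\mathrm{ev}\colon(A\to_C B)\times A\to B\gg C$ such that every $m\colon X\times A\to B\gg C$ equals $\mathrm{ev}\circ(v\times\mathrm{id})$ for a unique pure $v$.

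**Definition 2.2 (Guarded Elgot Iteration [16, 9]).** A *guarded Elgot iteration* sends every $f\colon X\to Y\gg X$ to a morphism $f^\dagger\colon X\to Y$ and satisfies:

- *Fixpoint:* $f^\dagger=[\mathrm{id},f^\dagger]\circ f$.
- *Naturality:* $g\circ f^\dagger=((g+\mathrm{id})\circ f)^\dagger$.
- *Codiagonal:* $f^{\dagger\dagger}=([\mathrm{id},\mathrm{inr}]\circ f)^\dagger$ for $f\colon X\to (Y+X)+X$ guarded in $X+X$.
- *Uniformity:* $f\circ h=(\mathrm{id}+h)\circ g$ implies $f^\dagger\circ h=g^\dagger$, for guarded $f,g$ and pure $h$.
- *Strength:* $Z\oslash f^\dagger=(Z\oslash f)^\dagger$.

The next two consequences are known (cf. [11]). We include the short proofs. For $f\colon X\to Y+X'$ and $g\colon X'\to Y+X''$, write $g\cdot f=[\mathrm{inl},g]\circ f$.

**Lemma 2.3.**

1. *Let $f'\colon Q'\to Z\gg Q'$ and $f\colon Q\to Z\gg Q'+Q$, and let $F\colon Q'+Q\to Z\gg Q'+Q$ be the combined system. Then $F^\dagger=[f'^\dagger,\,[\mathrm{id},f'^\dagger]\circ f^\dagger]$, where $f^\dagger\colon Q\to Z+Q'$.*
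2. *If $s\colon W\to Y\gg Q$ and $k\colon Q\to Y+W$, then $(k\cdot s)^\dagger=[\mathrm{id},(s\cdot k)^\dagger]\circ s$.*

*Proof.* (1) Put $R=Q'+Q$. Let $G\colon R\to(Z+R)+R$ be $F$ with the outputs into $Q'$ sent to the first copy of $R$ and the outputs into $Q$ sent to the second. By codiagonal, $F^\dagger=G^{\dagger\dagger}$. The fixpoint law gives $G^\dagger\circ\mathrm{inl}=(\mathrm{id}+\mathrm{inl})\circ f'$. Uniformity and naturality give $G^\dagger\circ\mathrm{inr}=(\mathrm{id}+\mathrm{inl})\circ f^\dagger$. The first component of the claim now follows by uniformity, and the second by the fixpoint law.

(2) We first show that $(u\cdot u)^\dagger=u^\dagger$ for $u\colon X\to Y\gg X$. Let $F=[(\mathrm{id}+\mathrm{inr})\circ u,(\mathrm{id}+\mathrm{inl})\circ u]$, a system on $X+X$. Uniformity along $[\mathrm{id},\mathrm{id}]$ gives $F^\dagger\circ\mathrm{inl}=u^\dagger$. Split $F$ into $G$ as in (1). Two uses of the fixpoint law give $G^\dagger\circ\mathrm{inl}=(\mathrm{id}+\mathrm{inl})\circ(u\cdot u)$. By codiagonal and uniformity, $F^\dagger\circ\mathrm{inl}=(u\cdot u)^\dagger$.

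Now let $u$ be the guarded system on $W+Q$ given by $s$ on $W$ and by $k\cdot s\cdot k$ on $Q$. Then $u\cdot u$ is the disjoint union of the squares of $k\cdot s$ and $s\cdot k$. Hence $u^\dagger=[(k\cdot s)^\dagger,(s\cdot k)^\dagger]$, and the claim is the fixpoint law for $u$ on $W$. ∎

## 3. Guarded FGCBV with Iteration

Fix a finitary monad $M$ on $\mathbf{Set}$ with injective unit, that is, a nontrivial algebraic theory. It describes the branching available to programs. Examples are the identity, finite powerset, finite distribution, list and finite-state monads, free modules, and finitely generated convex sets of distributions.

Types are built from sorts $S$:
$$A,B,C::=S\mid 0\mid 1\mid A+B\mid A\times B\mid A\to_C B .$$
A type is *ground* if it contains no arrow. We write $n$ for the $n$-fold sum of $1$. The signature consists of *pure symbols* $f\colon S_1\times\dots\times S_n\to S$ and *effect symbols* $e\colon A\to B\gg C$, where $A,B,C$ are arbitrary types.

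The terms are those of [8], with constants for $M$. Values $\Gamma\vdash v\colon A$ include variables, tuples, injections and $f(v)$, with the usual typing. Computations $\Gamma\vdash p\colon B\gg C$ include the usual eliminations of values of type $0$, $A+B$ and $A\times B$. The remaining rules are:
$$
\frac{\Gamma,x\colon A\vdash p\colon B\gg C}{\Gamma\vdash\lambda x.\,p\colon A\to_C B}\qquad
\frac{\Gamma\vdash v\colon A\to_C B\quad\Gamma\vdash w\colon A}{\Gamma\vdash v\,w\colon B\gg C}\qquad
\frac{\Gamma\vdash v\colon A}{\Gamma\vdash\mathsf{return}\ v\colon A\gg B}
$$
$$
\frac{e\colon A\to B\gg C\quad\Gamma\vdash v\colon A}{\Gamma\vdash e(v)\colon B\gg C}\qquad
\frac{\omega\in Mn}{\Gamma\vdash\omega\colon n\gg 0}\qquad
\frac{\Gamma\vdash v\colon A\quad\Gamma,x\colon A\vdash q\colon B\gg C+A}{\Gamma\vdash\mathsf{iter}\ x\leftarrow v;\,q\colon B\gg C}
$$
$$
\frac{\Gamma\vdash p\colon A\gg B\quad\Gamma,x\colon A\vdash q\colon C\gg D\quad\Gamma,y\colon B\vdash r\colon C+D\gg 0}{\Gamma\vdash\mathsf{docase}\ p\ \mathsf{of}\ \mathsf{inl}\,x\mapsto q;\ \mathsf{inr}\,y\mapsto r\colon C\gg D}
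$$
A loop initialized by a computation, as in [8], is obtained by sequencing. A term has *ground loops* if the type $A$ is ground in each of its uses of $\mathsf{iter}$. There is no condition on $\Gamma$, $B$ or $C$.

**Definition 3.1 (Model).** A *model* is a guarded Freyd category with guarded function spaces, a guarded Elgot iteration, an interpretation of the signature, and morphisms $\bar\omega\colon 1\to n$ for $\omega\in Mn$ such that
$$\overline{\eta(i)}=\mathrm{in}_i,\qquad\overline{k^\star(\omega)}=[\overline{k(i)}]_{i}\circ\bar\omega .$$

For $m_1,\dots,m_n\colon X\to Y$, put $\omega(m_i)_i=[m_i]_i\circ\langle\mathrm{id},\bar\omega\circ{!}\rangle$. This makes $\mathbf C(X,Y)$ an $M$-algebra. Its operations preserve guardedness, and they commute with postcomposition and with precomposition by pure morphisms.

Contexts denote products, values denote pure morphisms, and computations denote guarded morphisms. The two clauses that are not evident are
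$$
[\![\mathsf{docase}\ p\ \mathsf{of}\ \mathsf{inl}\,x\mapsto q;\ \mathsf{inr}\,y\mapsto r]\!]=\big[[\![q]\!],[\![r]\!]\big]\circ\langle\mathrm{id},[\![p]\!]\rangle,
\qquad
[\![\mathsf{iter}\ x\leftarrow v;\,q]\!]=g^\dagger\circ\langle\mathrm{id},[\![v]\!]\rangle,
$$
where
$$g=(\mathrm{snd}+\mathrm{id})\circ\langle\mathrm{fst},[\![q]\!]\rangle\colon\Gamma\times A\to(B+C)+\Gamma\times A.\tag{3.1}$$
The morphism $g^\dagger$ is guarded in $C$ by the fixpoint law and (cmp).

All requirements on a model are finitary Horn clauses. Hence there is an initial model $\mathcal F$, whose objects are the types and whose morphisms are formal expressions modulo provable equality. An equation between terms is *derivable* if it holds in $\mathcal F$, or equivalently in every model.

We call $M$ *effective* if the sets $Mn$ are uniformly enumerable, with decidable equality and computable Kleisli lifting. In statements about algorithms we assume that $M$ is effective and the signature is recursive. Equality in $\mathcal F$ is then recursively enumerable.

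**Example 3.2.** Let $M$ be the finite powerset monad, and take $f\colon S\to S$ and $\mathsf{put}\colon S\to 0\gg 1$. A loop over $S\times S$ defines the process
$$P(x,y)=\mathsf{put}(x).P(fx,fy)+\mathsf{put}(y).P(fx,fy).$$
It reaches infinitely many pairwise inequivalent states. Moreover, $P(x,y)$ is bisimilar to $P(x',y')$ exactly when $(x=x'\wedge y=y')\vee(x=y'\wedge y=x')$. We will see that program equivalence always has such a description.

## 4. A Universal Model

A type is *atomic* if it is a sort or a function type. The letters $\Delta,\Theta$ range over contexts of variables of atomic type. *Data terms* over $\Delta$ are built from variables and pure symbols, so a data term of function type is a variable. A *substitution* $\sigma\colon\Delta'\to\Delta$ assigns a data term over $\Delta'$ to each variable of $\Delta$. A *weakening* is a projection onto a subcontext.

A *shape* $X$ is a finite list of such contexts, its *components*, and denotes their coproduct. A *point* of $X$ over $\Delta$ is a component together with a substitution from $\Delta$ to it. A *shape morphism* $X\to Y$ assigns to each component of $X$ a point of $Y$ over that component, and denotes a pure morphism.

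Shapes are closed under sums and, by distributivity, under products. Thus every type $A$ has a *pattern shape* $P_A$ with a canonical isomorphism $\pi_A\colon P_A\to A$, obtained by expanding $A$ into a sum of products of atomic types. We write $\Theta_i$, for $i\in P_A$, for its components.

Fix countably infinitely many *atoms* of every atomic type. A *valuation* $\rho$ of $\Delta$ assigns to each variable a data term over atoms. It is *generic* if it assigns distinct atoms. We write $|\Delta|$ for the set of valuations, and $|X|$ for the disjoint union of these sets over the components of a shape $X$.

Let $H$ be the polynomial functor with the following labels.

| Label | Arity |
|---|---|
| a data term over atoms whose type is a sort, or $\langle\rangle$ | $0$ |
| $\mathsf{inl}$, $\mathsf{inr}$ | $1$ |
| $\mathsf{pair}$ | $2$ |
| $\lambda_A$, for a type $A$ | $\lvert P_A\rvert$ |
| an effect symbol $h\colon A\to B\gg C$, or an atom $h\colon A\to_C B$ | $1+\lvert P_{B+C}\rvert$ |

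Consider the coinductive resumption monad
$$TX=\nu\gamma.\,M(X+H\gamma),\qquad\mathsf{out}\colon TX\cong M(X+HTX).$$
A map $f\colon X\to T(Y+Z)$ is guarded if $\mathsf{out}\circ f$ factors through $M(Y+HT(Y+Z))$. It is known that this is a guardedness predicate and that every guarded $f\colon X\to T(Y+X)$ has a unique solution of the fixpoint law [25, 11]. Uniqueness implies the other laws of Definition 2.2.

We write $\ell(t_i)_i\in TX$ for the *node* with label $\ell$ and children $t_i\in TX$, that is, for $\mathsf{out}^{-1}(\eta(\mathrm{inr}(\ell,(t_i)_i)))$. Since the unit of $M$ is injective, a node determines its label and its children. Kleisli lifting satisfies $k^\star(\ell(t_i)_i)=\ell(k^\star t_i)_i$.

**Definition 4.1 (The Model $\mathcal U$).** Take $\mathbf V=\mathbf{Set}$, and let $\mathbf C$ be the Kleisli category of $T$. A sort denotes the set of its data terms over atoms, and pure symbols act as term formers. The type $A\to_C B$ denotes the set of guarded maps $[\![A]\!]\to T([\![B]\!]+[\![C]\!])$. The $\bar\omega$ come from the canonical monad morphism $M\to T$.

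Define ${\uparrow}\colon|P_A|\to[\![A]\!]$ and ${\downarrow}\colon[\![A]\!]\to T0$ by induction on the size of $A$. The map $\uparrow$ is the identity on sorts and acts componentwise on sums and products. The map $\downarrow$ sends a data term and $\langle\rangle$ to the corresponding nullary node, and
$${\downarrow}\langle a,b\rangle=\mathsf{pair}({\downarrow}a,{\downarrow}b),\qquad{\downarrow}(\mathrm{inl}\,a)=\mathsf{inl}({\downarrow}a),\qquad{\downarrow}(\mathrm{inr}\,b)=\mathsf{inr}({\downarrow}b).$$
At the type $A\to_C B$ we put
$$({\uparrow}h)(a)=h\big({\downarrow}a,\ (\eta({\uparrow}d))_{d\in|P_{B+C}|}\big),\qquad
{\downarrow}k=\lambda_A\big({\downarrow}^\star(k({\uparrow}d))\big)_{d\in|P_A|},$$
where ${\downarrow}a$ is mapped along $T0\to T[\![B+C]\!]$. An effect symbol $h$ is interpreted by the same formula as ${\uparrow}h$.

Thus a call records its head and its argument, and then branches over all possible answers. For first-order programs, equality in $\mathcal U$ is strong bisimilarity if $M$ is the finite powerset monad, and probabilistic bisimilarity if $M$ is the finite distribution monad.

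## 5. Normal Forms

A *target* is a shape or a type. Its *elements* over $\Delta$ are its points over $\Delta$ if it is a shape, and its normal values over $\Delta$ if it is a type.

**Definition 5.1 (Charts).** The following finite objects are defined by simultaneous induction.

*Normal values* over $\Delta$ are given by
$$v::=t\mid\langle\rangle\mid\langle v,v'\rangle\mid\mathsf{inl}\,v\mid\mathsf{inr}\,v\mid\phi[\sigma],$$
where $t$ is a data term whose type is a sort, $\phi$ is a code with context $\Theta$, and $\sigma\colon\Delta\to\Theta$ is a substitution.

*Blocks* $b$ and *steps* $a$ over $\Delta$, with a target $E$ and a shape $Q$ of *states*, are given by
$$b::=\omega(a_1,\dots,a_n),\qquad a::=\mathsf{exit}\ y\ \mid\ h\big(v;\,(b_i)_{i\in P_B};\,(j_i)_{i\in P_C}\big).$$
Here $\omega\in Mn$, and $y$ is an element of $E$ over $\Delta$. The *head* $h$ is an effect symbol $A\to B\gg C$ or a variable of $\Delta$ of type $A\to_C B$, and $v$ is a normal value of type $A$. Each $b_i$ is a block over $\Delta\times\Theta_i$, and each *jump* $j_i$ is a point of $Q$ over $\Delta\times\Theta_i$.

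A *chart* $(Q,s,f)$ from a shape $X$ to $E$ consists of a shape $Q$, a family $s$ of *entry blocks* over the components of $X$, and a family $f$ of blocks over the components of $Q$.

A *code* of type $A\to_C B$ with context $\Theta$ is a chart from $\Theta\times P_A$ to the type $B+C$ whose entry blocks have only exits of the form $\mathsf{inl}\,v$.

So the unguarded outcomes of a call stay inside the block, and the guarded outcomes jump to a state. Substitutions act on values, steps and blocks in the evident way, with $(\phi[\sigma])\sigma'=\phi[\sigma\sigma']$.

In any model, a block or step denotes a morphism $\Delta\to E\gg Q$, for which we use the same notation. A block denotes $\omega(a_i)_i$, an exit denotes $\mathrm{inl}\circ y$, and a call denotes
$$\big[[b_i]_i,\ \mathrm{inr}\circ[j_i]_i\big]\circ\langle\mathrm{id},h(v)\rangle,\qquad\text{where }\ \langle\mathrm{id},h(v)\rangle\colon\Delta\to\Delta\times P_B\gg\Delta\times P_C .$$
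A chart denotes $[\mathrm{id},f^\dagger]\circ s$. By Definition 2.1, this morphism is guarded in any summand of $E$ into which the entry blocks have no exit. A code denotes the currying of its chart. Substitution denotes precomposition.

For the rest of this section we work in $\mathcal F$. For shapes $X,Y,Z$, write $c\colon X\rightsquigarrow Y\gg Z$ if $c\colon X\to Y+Z$ is denoted by a chart whose entry blocks have no exit into $Z$. Write $c\colon X\rightsquigarrow Y$ if $c\colon X\to Y$ is denoted by a chart.

**Lemma 5.2.**

1. *Shape morphisms and the morphisms $\langle\mathrm{id},\bar\omega\circ{!}\rangle$ are denoted by charts. For a head $h$ and a normal value $v$, we have $\langle\mathrm{id},h(v)\rangle\colon\Delta\rightsquigarrow\Delta\times P_B\gg\Delta\times P_C$.*
2. *The rules* (trv), (par), (cmp) *and* (act) *hold for $\rightsquigarrow$. In particular, morphisms denoted by charts are closed under copairing and composition.*
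3. *If $c\colon W\rightsquigarrow Y\gg Z+W$, then $c^\dagger\colon W\rightsquigarrow Y\gg Z$.*

*Proof.* (1) The first two cases need no states. For the call, take $\Delta\times P_C$ as the states, let each state exit immediately, and use the fixpoint law.

(2) For (trv), rename the exits. For (par), take the disjoint union of the charts and use uniformity along the injections.

For (cmp), let $c=(Q,s,f)$ and $c'=(Q',s',f')$ be composable. If $b$ is a block of $c$, let $b[s']$ result from replacing each exit $(i,\sigma)$ with the block $s'_i\sigma$ and merging adjacent operations of $M$ by Kleisli lifting. Then $b[s']$ denotes $(s'+\mathrm{id})\circ b$. Consider the chart with states $Q'+Q$, state blocks $f'$ and $f[s']$, and entry blocks $s[s']$. By naturality, $(f[s'])^\dagger=s'\circ f^\dagger$. By Lemma 2.3(1), the solution of the new system is therefore $[f'^\dagger,c'\circ f^\dagger]$, and the new chart denotes $c'\circ c$. Its entry blocks use $s'_i$ only for components $i$ into which $s$ exits. This gives the condition on exits required by (cmp).

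For (act), it suffices to treat a single context $\Theta$. Add $\Theta$ to all contexts and pass it unchanged through all exits and jumps. By induction, a block $b$ turns into one that denotes $\Theta\oslash b$. The strength law gives the claim.

(3) Write $Y'=Y+Z$ and $c=(Q,s,f)$. Since $s$ has no exits into $W$, we have $s\colon W\to Y'\gg Q$ and $c=f^\dagger\cdot s$. By Lemma 2.3(2), $c^\dagger=[\mathrm{id},(s\cdot f^\dagger)^\dagger]\circ s$. By naturality, $s\cdot f^\dagger=G^\dagger$, where
$$G=([\mathrm{inl},s]+\mathrm{id})\circ f\colon Q\to(Y'+Q)+Q.$$
This morphism is guarded in $Q+Q$. By codiagonal, $(s\cdot f^\dagger)^\dagger=g^\dagger$ for $g=[[\mathrm{inl},s],\mathrm{inr}]\circ f$. Now $g$ is denoted by the blocks of $f$ with $s$ substituted for the exits into $W$. So $(Q,s,g)$ is the required chart. ∎

We define *reducible* morphisms by induction on types. A pure morphism out of a shape is reducible if all its components are. For a pure $v\colon\Delta\to A$ the clauses are as follows.

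- If $A$ is a sort, $v$ is reducible if it is denoted by a data term.
- If $A=1$, it is always reducible. If $A=0$, it is never reducible.
- If $A$ is a product, $v$ is reducible if both its projections are.
- If $A$ is a sum, $v$ is reducible if it is an injection composed with a reducible morphism.
- If $A=A'\to_C B$, $v$ is reducible if $\mathrm{ev}\circ\langle v\circ\sigma,w\rangle$ is a reducible computation for every shape morphism $\sigma\colon X\to\Delta$ and every reducible $w\colon X\to A'$.

A morphism $m\colon X\to B\gg C$ is a *reducible computation* if
$$m=(u+w)\circ c\quad\text{with}\quad c\colon X\rightsquigarrow Y\gg Z\ \text{ and reducible }\ u\colon Y\to B,\ w\colon Z\to C.\tag{5.1}$$
Both notions are stable under precomposition with shape morphisms and can be checked componentwise. If $A$ is ground, induction on $A$ shows that every reducible $X\to A$ is $\pi_A\circ k$ for a shape morphism $k$.

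**Lemma 5.3.** *For every type $A$, the morphism $\pi_A$ is reducible, and every reducible $\Delta\to A$ is denoted by a normal value. Moreover:*

1. *$h(v)$ is a reducible computation for every head $h$ and reducible $v$;*
2. *every reducible computation $X\to B\gg C$ is denoted by a chart into the type $B+C$ whose entry blocks have only exits $\mathsf{inl}\,v$.*

*Proof.* Observe first that (1) and (2) follow from the first sentence for the types involved. For (1), $v$ is denoted by a normal value, so Lemma 5.2(1) applies, and $\pi_B,\pi_C$ are reducible. For (2), take normal values for the components of $u$ and $w$ in (5.1). Substitute them for the exits of $c$ and use naturality.

We prove the first sentence by induction on $A$. Only $A=A'\to_C B$ needs an argument. Here $\pi_A$ is a variable, so it is reducible by (1). If $v\colon\Delta\to A$ is reducible, then so is $\mathrm{ev}\circ(v\times\pi_{A'})$, because $\pi_{A'}$ is reducible. By (2), this computation is denoted by a code $\phi$. By uniqueness of currying, $\phi[\mathrm{id}]$ denotes $v$. ∎

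**Proposition 5.4 (Normalization).** *Let $t$ be a term with ground loops in a context $\Gamma$. If $t$ is a value, each component of $[\![t]\!]\circ\pi_\Gamma$ is denoted by a normal value. If $t\colon B\gg C$ is a computation, $[\![t]\!]\circ\pi_\Gamma$ is denoted by a chart from $P_\Gamma$ to the type $B+C$.*

*Proof.* By Lemma 5.3, it suffices to show that $[\![t]\!]\circ\gamma$ is reducible for every reducible $\gamma\colon X\to\Gamma$. We use induction on $t$.

Variables, tuples, injections, pure symbols, application and $\mathsf{return}$ are immediate. For abstraction, use
$$\mathrm{ev}\circ\langle[\![\lambda x.\,p]\!]\circ\gamma\circ\sigma,w\rangle=[\![p]\!]\circ\langle\gamma\circ\sigma,w\rangle.$$
For the eliminations of sums and products, work on each component of $X$. There the eliminated value is an injection or a pair of reducible morphisms, and the induction hypothesis applies to the selected branch. For the elimination of $0$, the shape $X$ has no components. Effects and the constants $\omega$ are covered by Lemmas 5.3(1) and 5.2(1).

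For $\mathsf{docase}$, write $[\![p]\!]\circ\gamma=(u+w)\circ c$ as in (5.1). The morphism to be considered is
$$\big[[\![q]\!]\circ(\gamma\times u),\ [\![r]\!]\circ(\gamma\times w)\big]\circ\langle\mathrm{id},c\rangle .$$
By Lemma 5.2(2), $\langle\mathrm{id},c\rangle\colon X\rightsquigarrow X\times Y\gg X\times Z$. Both branches are reducible by the induction hypothesis. Split the exits of the second branch according to whether their values lie in $C$ or in $D$. Then (cmp) for $\rightsquigarrow$ gives a presentation (5.1) of the composite.

For $\mathsf{iter}$, put $W=X\times P_A$ and $h=\gamma\times\pi_A\colon W\to\Gamma\times A$, which is reducible. Apply the induction hypothesis and split the guarded exits:
$$[\![q]\!]\circ h=(u+w+w')\circ c,\qquad c\colon W\rightsquigarrow Y\gg Z+Z',$$
with reducible $u\colon Y\to B$, $w\colon Z\to C$ and $w'\colon Z'\to A$. Since $A$ is ground, $w'=\pi_A\circ k$ for a shape morphism $k$. By Lemma 5.2(2),
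$$c'=(\mathrm{snd}+\mathrm{snd}+(\mathrm{id}\times k))\circ\langle\mathrm{fst},c\rangle\colon W\rightsquigarrow Y\gg Z+W.$$
The morphism $g$ of (3.1) satisfies $g\circ h=((u+w)+h)\circ c'$. Uniformity and naturality give $g^\dagger\circ h=(u+w)\circ c'^\dagger$, which is reducible by Lemma 5.2(3). Finally, again because $A$ is ground, $\langle\gamma,[\![v]\!]\circ\gamma\rangle$ is $h$ composed with a shape morphism. ∎

## 6. Equivalence and Unification

A set $R\subseteq|\Delta|$ is *closed* if it is a finite union of solution sets of finite systems of equations between data terms over $\Delta$. A substitution $\sigma\colon\Delta'\to\Delta$ *lies in* $R$ if $\sigma\rho\in R$ for all $\rho\in|\Delta'|$.

**Lemma 6.1.**

1. *For every closed $R$ there are finitely many substitutions $\theta_k$ such that $\sigma$ lies in $R$ iff it factors through some $\theta_k$. It lies in $R$ as soon as $\sigma\rho\in R$ for one generic $\rho$.*
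2. *Closed sets are stable under finite unions, finite intersections and preimages along substitutions. If $R\subseteq|\Delta\times\Theta|$ is closed, so is $\forall_\Theta R=\{\rho\mid(\rho,d)\in R\text{ for all }d\in|\Theta|\}$.*
3. *Every descending chain of closed subsets of $|\Delta|$ is eventually constant.*

*All these constructions are effective, and inclusion of closed sets is decidable.*

*Proof.* (1) Let the $\theta_k$ be most general unifiers of the solvable systems defining $R$. If $\rho$ is generic and $\sigma\rho$ solves one of the systems, then $\sigma$ unifies that system, so $\sigma$ factors through some $\theta_k$. The converse is clear. Since $R$ is the union of the images of the $\theta_k$, this also decides inclusion.

(2) Only $\forall_\Theta$ needs an argument. Given $\rho$, let $d$ consist of distinct atoms that do not occur in $\rho$. If $(\rho,d)$ solves a system, then so does every $(\rho,d')$, by substituting for these atoms. Hence $\forall_\Theta$ commutes with the finite union defining $R$, and we may consider a single system.

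Decompose its equations. If function symbols clash, there is no solution. Otherwise we obtain equations $x=t$ with $x$ a variable and $t$ different from $x$. If one of them mentions a variable of $\Theta$, it fails at $(\rho,d)$ for every $\rho$ and fresh $d$, so the result is empty. If none does, the equations are over $\Delta$ and define the result.

(3) Call a nonempty solution set of a single system *irreducible*. Its *dimension* is the least number of variables in the domain of a substitution of which it is the image.

Let $I\subsetneq I'$ be irreducible, and let $\theta$ witness the dimension of $I'$. Substituting $\theta$ into the equations of $I$ gives a solvable system that contains a nontrivial equation. Its most general unifier $\theta'$ eliminates at least one variable, and $I$ is the image of $\theta\theta'$. So $I$ has smaller dimension than $I'$.

By (1), an irreducible subset of a finite union of irreducible sets is contained in one of them. Thus a closed set is the union of its finitely many maximal irreducible subsets. Passing to a proper closed subset replaces at least one of these by finitely many of smaller dimension. The multiset of dimensions therefore decreases in the multiset order, which is well founded. ∎

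An *expression* is a normal value, or a block or step whose target is a type $D$ and whose jumps go to the states of a given chart $(Q,s,f)$ into $D$. For an expression $u$ over $\Delta$ and $\rho\in|\Delta|$, its *behaviour* $\mathsf{beh}(u,\rho)\in T0$ is computed in $\mathcal U$. It is ${\downarrow}(u({\uparrow}\rho))$ for a value, and
$${\downarrow}^\star\big(([\mathrm{id},f^\dagger]\circ u)({\uparrow}\rho)\big)$$
for a block or step. Note that $\mathsf{beh}(u\sigma,\rho)=\mathsf{beh}(u,\sigma\rho)$.

For a point $j=(q,\sigma)$ of $Q$, let $b_j$ be the block $f_q\sigma$. Definition 4.1 and the fixpoint law give
$$
\begin{aligned}
\mathsf{beh}(\omega(a_i)_i,\rho)&=\omega(\mathsf{beh}(a_i,\rho))_i,\\
\mathsf{beh}(\mathsf{exit}\ v,\rho)&=\mathsf{beh}(v,\rho),\\
\mathsf{beh}(h(v;(b_i)_i;(j_i)_i),\rho)&=(h\rho)\big(\mathsf{beh}(v,\rho),\ (\mathsf{beh}(b_i,(\rho,d)))_{i,d},\ (\mathsf{beh}(b_{j_i},(\rho,d)))_{i,d}\big),\\
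\mathsf{beh}(\phi[\sigma],\rho)&=\lambda_A\big(\mathsf{beh}(s_i,(\sigma\rho,d))\big)_{i,d}.
\end{aligned}\tag{6.1}
$$
Here $d$ ranges over $|\Theta_i|$, the $s_i$ are the entry blocks of $\phi$, and $h\rho=h$ if $h$ is an effect symbol. A data term $t$ has the nullary node $t\rho$ as its behaviour, and tuples and injections give the corresponding nodes. In particular, the behaviour of a value or a step is always a node.

Write $u\approx u'$ if the two expressions have the same behaviour at every valuation. For points, write $j\approx j'$ if $b_j\approx b_{j'}$.

**Proposition 6.2.** *For expressions $u,u'$ over $\Delta$, the set of $\rho$ with $\mathsf{beh}(u,\rho)=\mathsf{beh}(u',\rho)$ is closed, and it is computable if $M$ is effective. In particular, $u\approx u'$ holds as soon as the behaviours agree at one generic valuation.*

*Proof.* Consider $u$, $u'$, the blocks of all charts to which they refer (hereditarily), and all subexpressions of these. There are finitely many. Let $U$ be the shape formed by their contexts. The equations (6.1) define a coalgebra $\xi\colon|U|\to MH|U|$, and $\mathsf{beh}$ is its morphism into the final coalgebra $T0$.

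On a fixed component, $\xi(\rho)=M(i\mapsto n_i(\rho))(\omega)$ for a fixed $\omega\in MI$ with $I$ finite. The label of $n_i(\rho)$ is either constant or of the form $t\rho$ for a data term $t$. Its children are obtained by applying finitely many fixed points of $U$ to $(\rho,d)$, with $d$ ranging over all valuations of a context.

Let $R_0$ be the total relation on $|U|$. Given an equivalence relation $R_n$ with quotient map $e_n$, let $R_{n+1}$ be the kernel of $MH(e_n)\circ\xi$. By induction, $R_{n+1}\subseteq R_n$, and every $R_n$ contains the kernel of $\mathsf{beh}$.

We show by induction that $R_n$ is closed on every pair of components. Two nodes have the same image under $He_n$ iff their labels agree and all corresponding children are related by $R_n$. For the nodes $n_i$ above this is a closed condition, by Lemma 6.1(2).

Now let $\omega\in MI$ and $\omega'\in MI'$ belong to the two components, and regard both as elements of $M(I+I')$. Since $M$ preserves injections, $Mg(\omega)=Mg(\omega')$ for a map $g$ on $I+I'$ iff the kernel of $g$ contains an equivalence relation whose quotient map identifies $\omega$ with $\omega'$. So $R_{n+1}$ is a finite union, over such equivalence relations, of finite intersections of closed sets. It can be computed from $R_n$ if $M$ is effective.

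By Lemma 6.1(3), $R_{n+1}=R_n$ for some $n$, and this $n$ can be found. Then $e_n$ is a coalgebra morphism, so $\mathsf{beh}$ factors through it. Hence $R_n$ is exactly the kernel of $\mathsf{beh}$, and the required set is a preimage of it. The last assertion follows from Lemma 6.1(1). ∎

We now construct representatives of equivalent states. They are not chosen compatibly with arbitrary substitutions, which can make inequivalent points equivalent. Compatibility with weakenings will suffice.

**Lemma 6.3 (Representatives).** *Let $Q$ be the shape of states of a chart into a type. There are shapes $K,L$, shape morphisms $p\colon K\to Q$, $\kappa\colon L\to K$ and $r\colon L\to Q$, and for every point $j$ of $Q$ a point $\hat\jmath$ of $K$ over the same context, with the following properties.*

1. *On each component of $L$, the morphism $\kappa$ is a weakening onto a component of $K$, and $p\kappa\approx r$.*
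2. *If $w$ is a weakening and $jw\approx j'$, then there is a point $z$ of $L$ with $\kappa z=\hat\jmath w$ and $rz=j'$.*

*Proof.* By Proposition 6.2 and Lemma 6.1(1), there are finitely many pairs of points $l_k\approx r_k$ such that every equivalent pair of points is an instance of one of them. Write the context of the $k$-th pair as $\Theta'_k\times\Theta''_k$, where $\Theta'_k$ consists of the variables that occur in $l_k$. Regard $l_k$ as a point over $\Theta'_k$. Then $l_k\mu=l_k\mu'$ implies $\mu=\mu'$.

Let $q$ be a component of $Q$, and let $N$ be a set of indices such that the points $l_k$, for $k\in N$, lie in $q$ and have a common instance. Unification gives a most general common instance $p_{q,N}$ over a context $\Theta_{q,N}$, with $p_{q,N}=l_k\tau_k$ for $k\in N$. For $N=\emptyset$ we take the identity point of $q$. Let $K$ consist of all the $\Theta_{q,N}$, and let $p$ consist of the $p_{q,N}$.

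Let $L$ have a component $\Theta_{q,N}\times\Theta''_k$ for every $(q,N)$ and every $k\in N$. On this component, let $\kappa$ be the projection and let $r=r_k(\tau_k\times\mathrm{id})$. Then (1) holds.

Given a point $j$ in the component $q$, let $N$ be the set of all $k$ such that $j$ is an instance of $l_k$. Then $j=p_{q,N}\nu$ for some $\nu$. Let $\hat\jmath$ be the point $\nu$ in the component $\Theta_{q,N}$.

Suppose that $jw\approx j'$. For some $k$ we have $jw=l_k\mu'$ and $j'=r_k\langle\mu',\mu''\rangle$. The terms of $\mu'$ are subterms of those of $jw$, so they mention only variables of the context of $j$. Thus $j$ itself is an instance of $l_k$, and $k\in N$. Now $l_k\mu'=jw=l_k\tau_k\nu w$ gives $\mu'=\tau_k\nu w$. The point $z=\langle\nu w,\mu''\rangle$ in the component $\Theta_{q,N}\times\Theta''_k$ satisfies (2). ∎

## 7. Completeness and Decidability

**Proposition 7.1.** *The following hold in $\mathcal F$.*

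- **(V)** *If $v\approx v'$ are normal values of the same type, then $v=v'$.*
- **(B)** *If $b\approx b'$ are blocks with the same target type $D$, referring to charts with state blocks $f$ and $f'$, then $[\mathrm{id},f^\dagger]\circ b=[\mathrm{id},f'^\dagger]\circ b'$.*

*Proof.* The *rank* of a value, block or chart is the nesting depth of the codes in it. Substitution does not change the rank. We use induction on a bound $n$ for the ranks of all objects involved, and prove (V) before (B).

For (V), use induction on the type. Data terms that agree at a generic valuation are identical. Tuples and injections reduce to their components. If $\phi[\sigma]\approx\phi'[\sigma']$, then (6.1) gives $s_i(\sigma\times\mathrm{id})\approx s'_i(\sigma'\times\mathrm{id})$ for all corresponding entry blocks. These charts have rank below $n$, so (B) applies. The uncurried morphisms thus agree on every component of $\Delta\times P_A$, and hence the two values agree.

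For (B), form the disjoint union of the two systems of states, and add two new states with the blocks $b$ and $b'$. By uniformity along injections and the fixpoint law, this changes no denotation in any model. It therefore suffices to consider a single system $f\colon Q\to D\gg Q$ and to prove
$$j\approx j'\quad\Longrightarrow\quad f^\dagger\circ j=f^\dagger\circ j'.\tag{7.1}$$

Take the data of Lemma 6.3. To every block or step $u$ with states $Q$ we associate a block or step $\hat u$ with states $K$. Exits are unchanged, and
$$\widehat{h(v;(b_i)_i;(j_i)_i)}=h(v;(\hat b_i)_i;(\hat\jmath_i)_i),\qquad\widehat{\omega(a_i)_i}=\omega(\hat a_{i^*})_i,$$
where $i^*$ is the least index with $a_{i^*}\approx a_i$.

*Claim.* Let $u$ over $\Delta$ and $u'$ over $\Delta'$ be two blocks or two steps of rank at most $n$. Let $w\colon\Delta'\to\Delta$ be a weakening with $uw\approx u'$. Then there is a morphism $m\colon\Delta'\to D\gg L$ such that
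$$(\mathrm{id}+\kappa)\circ m=\hat u\circ w,\qquad(\mathrm{id}+r)\circ m=u'.\tag{7.2}$$

We prove the claim by induction on the size of $u'$. An exit and a call have different root labels, so there are three cases.

*Exits.* Let $u=\mathsf{exit}\ v$ and $u'=\mathsf{exit}\ v'$. Then $v\circ w=v'$ by (V), and we take $m=\mathrm{inl}\circ v'$.

*Calls.* Let $u=h(v;(b_i)_i;(j_i)_i)$ and $u'=h'(v';(b'_i)_i;(j'_i)_i)$. By (6.1), $hw=h'$ and $vw\approx v'$, so $v\circ w=v'$ by (V). Also by (6.1),
$$b_i(w\times\mathrm{id})\approx b'_i,\qquad j_i(w\times\mathrm{id})\approx j'_i.$$
The map $w\times\mathrm{id}$ is a weakening. So the induction hypothesis gives morphisms $m_i$ for the blocks, and Lemma 6.3(2) gives points $z_i$ for the jumps. Then
$$m=\big[[m_i]_i,\ \mathrm{inr}\circ[z_i]_i\big]\circ\langle\mathrm{id},h'(v')\rangle$$
is guarded and satisfies (7.2).

*Blocks.* Let $u=\omega(a_i)_{i\in I}$ and $u'=\omega'(a'_k)_{k\in I'}$. Let $e$ be the quotient map of $I+I'$ for the relation $\approx$ on the steps $a_iw$ and $a'_k$. By Proposition 6.2, two of these steps have the same behaviour at a generic valuation exactly when $e$ identifies them. Evaluate $uw\approx u'$ at such a valuation. Since $M$ preserves injections, we obtain
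$$Me(\omega)=Me(\omega').\tag{7.3}$$

For each class $x$ of $e$ we define $\alpha_x\colon\Delta'\to D\gg K$. If $x$ contains some $i\in I$, put $\alpha_x=\hat a_{i^*}\circ w$. This does not depend on $i$: every valuation of $\Delta$ extends to $\Delta'$, so $a_iw\approx a_{i'}w$ implies $a_i\approx a_{i'}$. If $x$ contains no element of $I$, choose $k_0\in x$ and put $\alpha_x=\widehat{a'_{k_0}}$.

For $k\in I'$, apply the induction hypothesis to $a_{i^*}w\approx a'_k$ or to $a'_{k_0}\approx a'_k$, according to the class of $k$. It gives a guarded $m_k$ with
$$(\mathrm{id}+\kappa)\circ m_k=\alpha_{e(k)},\qquad(\mathrm{id}+r)\circ m_k=a'_k.$$
Put $m=\omega'(m_k)_k$. The second equation of (7.2) is immediate. Since hom-sets are $M$-algebras, (7.3) gives the first:
$$(\mathrm{id}+\kappa)\circ m=\omega'(\alpha_{e(k)})_k=\omega(\alpha_{e(i)})_i=\hat u\circ w .$$
This proves the claim.

Define $g\colon K\to D\gg K$ on a component $x$ by the block $\widehat{b_{p_x}}$, where $p_x$ is the restriction of $p$ to $x$. Consider a component $y$ of $L$. By Lemma 6.3(1), $\kappa$ restricts there to a weakening $w$ onto some component $x$, and $b_{p_x}w\approx b_{r_y}$. Apply the claim to each $y$ and copair the results. We obtain $m\colon L\to D\gg L$ with
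$$g\circ\kappa=(\mathrm{id}+\kappa)\circ m,\qquad f\circ r=(\mathrm{id}+r)\circ m .$$
Two applications of uniformity give $g^\dagger\circ\kappa=m^\dagger=f^\dagger\circ r$. By Lemma 6.3(2) with $w=\mathrm{id}$, it follows that $f^\dagger\circ j'=g^\dagger\circ\hat\jmath$ whenever $j\approx j'$. This applies to $j'=j$ as well, which proves (7.1). ∎

**Theorem 7.2 (Completeness and Decidability).** *Let $M$ be any nontrivial finitary monad on $\mathbf{Set}$. Let $t,t'$ be terms of guarded FGCBV with ground loops, of the same type in the same context. The following are equivalent.*

1. *The equation $t=t'$ is derivable.*
2. *It holds in every model in which guarded fixpoints are unique.*
3. *It holds in $\mathcal U$.*

*If $M$ is effective, these conditions are decidable.*

*Proof.* Clearly (1) implies (2), and (2) implies (3). Assume (3). By Proposition 5.4, the morphisms $[\![t]\!]\circ\pi_\Gamma$ and $[\![t']\!]\circ\pi_\Gamma$ are denoted by families of normal values or by charts. This holds in $\mathcal F$ and therefore in $\mathcal U$. By (3), corresponding normal values or entry blocks are related by $\approx$. By Proposition 7.1, the two morphisms agree in $\mathcal F$ on every component of $P_\Gamma$. Since $\pi_\Gamma$ is an isomorphism, (1) follows.

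This argument shows that all three conditions are equivalent to $\approx$ between the normal forms. Normal forms can be found by enumerating candidates together with derivations. Proposition 6.2 and Lemma 6.1 then decide $\approx$. ∎

In particular, the unique fixpoint rule proves no equation between such terms beyond those that follow from the Elgot laws.

**Corollary 7.3.** *Suppose that the signature and the terms $t,t'$ contain no function types. If $t=t'$ is derivable, then it is derivable without guarded function spaces.*

*Proof.* If function types are omitted from the language and from Definition 3.1, all the arguments above apply with the cases for function types deleted. The equation holds in $\mathcal U$, so it holds in the initial model without function spaces. ∎

## 8. Unguarded Iteration and the Limits of Completeness

Ordinary FGCBV with unrestricted loops is obtained as follows. Allow only function types $A\to_B 0$ and effect symbols $A\to 0\gg B$, and add a rule that turns $p\colon B+C\gg 0$ into $p\colon B\gg C$. Let $MX=X+1$, and call its constant $\bot$.

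A *total model* is a model in which all morphisms are guarded and $\bar\bot=(\mathrm{inr}\colon 1\to 0+1)^\dagger$. Since $M$ is an Elgot monad, the monad $T$ of Section 4 carries a total strong Elgot iteration that extends the one of $M$ [10]. With full Kleisli function spaces, Definition 4.1 then gives a total model $\mathcal U_\bot$. Classically, its computations are interaction trees modulo weak bisimilarity [26].

**Theorem 8.1.** *An equation between terms with unrestricted ground loops holds in all total models iff it holds in $\mathcal U_\bot$. This is decidable.*

*Proof.* Work in the initial total model, and drop all conditions on the exits of entry blocks. These conditions served only to ensure guardedness, which is now automatic, and to prove Lemma 5.2(3). Sections 6 and 7 do not use uniqueness of fixpoints in the concrete model. So it remains to show that $c\colon W\rightsquigarrow Y+W$ implies $c^\dagger\colon W\rightsquigarrow Y$.

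Every block may be taken to be $\bot$, a single exit, or a single call all of whose outcomes are jumps. Call a component of $W$ *silent* if its entry block is an exit into $W$. Define $d\colon W\to(Y+W)+W$ as follows. On a silent component, it sends this exit to the last summand. On the other components, it is $\mathrm{inl}\circ c$. Then $c^\dagger=d^{\dagger\dagger}$ by codiagonal.

Start from any component and follow the silent exits. If we reach a non-silent component $i$, with accumulated substitution $\sigma$, the fixpoint law shows that $d^\dagger$ is $c_i\circ\sigma$ on the starting component.

The remaining components form a shape $W_\infty$ on which $d$ is $\mathrm{inr}$ composed with a pure endomorphism of $W_\infty$. Use uniformity along $W_\infty\to W$ and along $W_\infty\to 1$, and then naturality. This shows that $d^\dagger$ is denoted by $\bot$ on $W_\infty$.

Thus $d^\dagger$ is denoted by a chart with the states of $c$ whose entry blocks have no exit into $W$. The proof of Lemma 5.2(3) applies to this chart. ∎

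Finally, we show that the restrictions in Theorems 7.2 and 8.1 are not artefacts of the proof. We use two classical results.

- The set of flowchart schemes that diverge under all interpretations is not recursively enumerable (Luckham, Park and Paterson [18]).
- Equivalence of nondeterministic generalized sequential machines is undecidable (Griffiths [12]).

A machine of the second kind has finitely many transitions $(q,a,w,q')$, each of which reads a letter $a$ and writes a word $w$. It maps each input word to a finite, computable set of output words. Hence inequivalence is recursively enumerable, and equivalence is not.

**Theorem 8.2.** *For suitable recursive signatures, none of the following sets of equations is recursively enumerable. So none has a sound and complete effective axiomatization.*

1. Pure tests. *For $M=\mathrm{Id}$, guarded ground loops and additional pure symbols into $1+1$: the equations that hold over the resumption monad under every interpretation of the sorts and pure symbols.*
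2. Loops over closures. *For the finite powerset monad and guarded loops over tuples of type $(1\to_0 S)^n$: the equations that hold in $\mathcal U$.*
3. Unguarded nondeterminism. *For finite nondeterministic choice and unrestricted ground loops, with sorts and pure symbols interpreted as in $\mathcal U$: the equations that hold in the powerset monad with least fixpoints.*

*Proof.* (1) A flowchart scheme with $n$ labels and $k$ registers is a loop over $n\times S^k$. Make it guarded by performing an action $\mathsf{tick}\colon 1\to 0\gg 1$ before each instruction. The resulting program equals the loop that ticks forever, under every interpretation, iff the scheme diverges under every interpretation.

For (2) and (3), take a sequential machine and represent letters by unary pure symbols. A word $w$ then acts on a variable $x\colon S$, giving a term $w(x)$ from which $w$ can be recovered.

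(2) The loop keeps one thunk $k_q\colon 1\to_0 S$ for each state $q$. Initially, the thunk of the initial state returns $x$, and the others make the empty choice. In each round, a guarded effect reads an input letter or an end marker. On a letter $a$, the new thunk for $q'$ chooses a transition $(q,a,w,q')$, runs $k_q$, and applies $w$ to the result. On the end marker, the program chooses an accepting state, runs its thunk and exits.

After an input word and the end marker, the denotation is the set of all $w(x)$ such that $w$ is an output for that word. Two such programs are therefore equal in $\mathcal U$ iff the machines are equivalent.

(3) The loop keeps a state and two registers, both initialized to $x$. In each round it either chooses a transition $(q,a,w,q')$ from the current state and applies $a$ and $w$ to the two registers, or, in an accepting state, exits with both registers. Its denotation encodes the input-output relation of the machine. Again, two such programs are equal iff the machines are equivalent. ∎

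## 9. Conclusions and Further Work

For higher-order call-by-value programs with uninterpreted data and ground loops, the guarded Elgot laws are complete for one concrete model, whatever the branching theory. The resulting equational theory is decidable when the branching theory is effective. All the invariants needed in proofs are parametrized by pure maps, which is why uniformity suffices. Guardedness also acquires an algorithmic role, since without it nondeterministic loops have no effective axiomatization.

Several questions remain open. We have not determined the complexity of the decision problem, and the chain condition alone gives no useful bound. Theorem 8.2(2) uses nondeterminism, so it does not settle the case of deterministic loops over first-order closures. Lastly, the pure symbols satisfy no equations here. The properties of data that we use are isolated in Lemmas 6.1 and 6.3, and it would be interesting to know which equational theories of data share them.

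## References

1. J. Adámek, S. Milius, J. Velebil. Equational properties of iterative monads. *Inf. Comput.* 208, 2010.
2. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. *LICS*, 1991.
3. S. L. Bloom, Z. Ésik. *Iteration Theories*. Springer, 1993.
4. C. C. Elgot, S. L. Bloom, R. Tindell. On the algebraic structure of rooted trees. *J. Comput. Syst. Sci.* 16, 1978.
5. A. Filinski. Normalization by evaluation for the computational lambda-calculus. *TLCA*, 2001.
6. H. Friedman. Equality between functionals. *Logic Colloquium*, Lecture Notes in Mathematics 453, 1975.
7. J. Ghalayini, N. Krishnaswami. The denotational semantics of SSA. arXiv:2411.09347, 2024.
8. S. Goncharov. Representing guardedness in call-by-value and guarded parameterized monads. *Log. Methods Comput. Sci.* 22(1:9), 2026.
9. S. Goncharov, C. Rauch, L. Schröder. A metalanguage for guarded iteration. *Theor. Comput. Sci.* 880, 2021.
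10. S. Goncharov, C. Rauch, L. Schröder, J. Jakob. Unguarded recursion on coinductive resumptions. *Log. Methods Comput. Sci.* 14(3:10), 2018.
11. S. Goncharov, L. Schröder, C. Rauch, M. Piróg. Guarded and unguarded iteration for generalized processes. *Log. Methods Comput. Sci.* 15(3:1), 2019.
12. T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *J. ACM* 15, 1968.
13. M. Hennessy, H. Lin. Unique fixpoint induction for message-passing process calculi. Technical report, University of Sussex, 1995.
14. V. E. Itkin. Logic-termal equivalence of program schemata. *Kibernetika*, 1972.
15. B. Jonsson, J. Parrow. Deciding bisimulation equivalences for a class of non-finite-state programs. *Inf. Comput.* 107, 1993.
16. P. B. Levy, S. Goncharov. Coinductive resumption monads: guarded iterative and guarded Elgot. *CALCO*, 2019.
17. P. B. Levy, J. Power, H. Thielecke. Modelling environments in call-by-value programming languages. *Inf. Comput.* 185, 2003.
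18. D. C. Luckham, D. M. R. Park, M. S. Paterson. On formalised computer programs. *J. Comput. Syst. Sci.* 4, 1970.
19. R. Milner. A complete inference system for a class of regular behaviours. *J. Comput. Syst. Sci.* 28, 1984.
20. M. Müller-Olm, O. Rüthing, H. Seidl. Checking Herbrand equalities and beyond. *VMCAI*, 2005.
21. J. Rathke. Unique fixpoint induction for value-passing processes. *LICS*, 1997.
22. V. K. Sabelfeld. Äquivalente Transformationen für Flußdiagramme. *Acta Informatica* 10, 1978.
23. T. Schmid, W. Różowski, A. Silva, J. Rot. Processes parametrised by an algebraic theory. *ICALP*, 2022.
24. E. W. Stark, S. A. Smolka. A complete axiom system for finite-state probabilistic processes. In *Proof, Language, and Interaction*, MIT Press, 2000.
25. T. Uustalu. Generalizing substitution. *RAIRO Theor. Inform. Appl.* 37, 2003.
26. L. Xia, Y. Zakowski, P. He, C.-K. Hur, G. Malecha, B. C. Pierce, S. Zdancewic. Interaction trees: representing recursive and impure programs in Coq. *POPL*, 2020.
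27. M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
28. S. Van Koevering, A. Silva, C. Zhang, T. Kappé. CF-GKAT: a complete calculus for non-local control flow. arXiv:2611.14201, 2026.
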